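\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The asymptotic capacity of quantum private information retrieval
from MDS-coded storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum private information retrieval (QPIR for short) lets a user obtain a
file from entangled servers without revealing which file is wanted.
For MDS-coded storage with colluding servers, the asymptotic capacity has been
known only for two restricted classes of protocols (Allaix {\it et al.},
IEEE J. Sel. Areas Commun., 2022). Lu and Jafar later gave a protocol that also
handles secure storage and unresponsive and Byzantine servers.
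In this paper we prove upper bounds for arbitrary one-round protocols, and show
that the rates in both works are asymptotically optimal at zero error.
The files may be encoded separately by any MDS code, or jointly by any linear one.
We also determine the asymptotic capacity for vanishing error, where Byzantine
servers can be tolerated at a strictly higher rate, and for quantum queries.
\end{abstract}

\section{Introduction}
A {\it private information retrieval} (PIR for short) protocol allows a user to
download one of $M$ files from $N$ servers in such a way that no $T$ servers learn
which file is requested. Its rate is the ratio of the file size to the download
size, and the supremum of the rates is called the capacity.
PIR was introduced by Chor {\it et al.} \cite{Chor}.
Sun and Jafar \cite{SJ} found the capacity for replicated storage, and
Banawan and Ulukus \cite{BU} found it for MDS-coded storage with $T=1$.
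Freij-Hollanti {\it et al.} \cite{FH} used generalized Reed-Solomon codes to
treat coded storage with collusion. Jia and Jafar \cite{JJ} allowed in addition
{\it $X$-secure} storage, which hides the files from any $X$ servers, together with
$E$ unresponsive and $B$ Byzantine servers.
Upper bounds for certain classes of linear protocols were obtained in
\cite{Holzbaur,SZ}. Sun and Tian \cite{ST} observed that encoding the files
jointly can raise the capacity for a fixed number of files.

In {\it quantum} PIR (QPIR for short) the servers share entanglement and answer
with quantum systems. Song and Hayashi \cite{SH} obtained the value
$\min\{1,2(N-T)/N\}$ for replicated storage and many files.
For storage in an $[N,K]$ MDS code, Allaix {\it et al.} \cite{Allaix} achieved
the rate
\begin{equation}\label{allaix}
\min\Big\{1,\ \frac{2(N-K-T+1)}{N}\Big\}.
\end{equation}
They proved it asymptotically optimal for $T=1$. For $T>1$ they proved this only for
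two classes of protocols induced from strongly linear classical ones, and the
general case remained open.
Secure storage and faulty servers were considered in \cite{Nsum,HS,Nomeir}.
Lu and Jafar \cite{LJ} gave a protocol for all values of $K,X,T,E,B$, which attains
the best known rates in these settings. To our knowledge, no matching upper bound
has been published for it.

Our aim is to determine the capacity as $M\to\infty$ for all values of these
parameters. Each server stores a fraction $1/K$ of the data. The files may be
encoded separately by an arbitrary code or jointly by a linear code; both are
instances of a condition that we call {\it read cost at most $1$}
(see Section \ref{prelim}). Throughout we write $x^+=\max\{x,0\}$ and
\[
k=K+X,\qquad s=K+X+T-1,\qquad
\Phi(r)=(N-s-r)^+ +\big(\min\{s,N-s\}-r\big)^+ .
\]
The following theorem collects our results.

\begin{Theorem}\label{main}
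Let $K,T\geq1$ and $X,E,B\geq0$ be integers with $k\leq N$ and $T\leq N$.
For storage codes of read cost at most $1$, the capacity of QPIR has the following
limit as $M\to\infty$.
\begin{itemize}
\item[$(1)$](see Theorems \ref{upper} and \ref{zero})
With classical queries and zero error, it is $\Phi(E+2B)/N$.

\item[$(2)$](see Theorems \ref{upper}, \ref{threshold} and \ref{vanishing})
With classical queries and vanishing error, it is $\Phi(E+B)/N$ if
$N\geq k+E+2B$, and $0$ otherwise.

\item[$(3)$](see the same theorems)
With quantum queries, $(1)$ and $(2)$ hold with $\Phi(r)$ replaced by $2(N-s-r)^+$.
\end{itemize}
\end{Theorem}

Some comments are in order. Since $\Phi(0)=\min\{N,2(N-s)^+\}$, the case $X=E=B=0$
shows that (\ref{allaix}) is asymptotically optimal among all protocols, which
settles the case left open in \cite{Allaix}.
The lower bound in the first part is due to Lu and Jafar \cite{LJ}; our contribution
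there is the upper bound. The value in the second part exceeds their rate whenever
it is positive and $B\geq1$. For example, if $(N,K,X,T,E,B)=(10,2,0,2,0,1)$, then
the first two parts give $3/5$ and $4/5$, and the third gives $1$ and $6/5$.
The hypothesis on the read cost can be relaxed to $o(M)$, and it is unnecessary
when $K=1$. We do not know whether it can be dropped for $K\geq2$. The model of
\cite{JJ,LJ} formally admits jointly encoded nonlinear storage that violates it.

Section \ref{prelim} describes the model and recalls what we need about quantum
entropy and Reed-Solomon codes. The upper bounds and the matching protocols are
given in Section \ref{results}.

\section{Preliminaries}\label{prelim}
We write $[N]=\{1,\dots,N\}$ and $Y_S=(Y_i)_{i\in S}$. Logarithms are to base $2$,
and $h_2$ is the binary entropy function. All alphabets and quantum systems are finite.

The files $W=(W^1,\dots,W^M)$ are independent and uniform on a set of size
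$2^L\geq2$. A {\it storage code} is a tuple $Y=(Y_1,\dots,Y_N)$ of random variables,
$Y_i$ being held by server $i$, with three properties: $H(Y_i)\leq ML/K$ for all $i$;
any $X$ of the $Y_i$ are jointly independent of $W$; and any $k$ of them determine $W$.
Let $|S|=k$ and $i\in S$, and choose $S'\subseteq S\setminus\{i\}$ of size $X$. Then
\[
ML=H(W\,|\,Y_{S'})\leq H(Y_{S\setminus S'}\,|\,Y_{S'})
\leq H(Y_i\,|\,Y_{S\setminus\{i\}})+(K-1)ML/K,
\]
so that $H(Y_i\,|\,Y_{S\setminus\{i\}})\geq H(Y_i)$. Hence {\it any $k$ of the $Y_i$
are independent}.

The {\it read cost} of the code is the least $\lambda$ with the following property.
For every $k$-set $S$ and every $m\in[M]$ there are functions $Z_j^m$ of $Y_j$
$(j\in S)$ which satisfy $H(Z_j^m)\leq\lambda L$ and together determine $W^m$.
It measures the cost of reading one file without privacy.
If each file is encoded by its own storage code, then $\lambda\leq1/K$.
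If the code is linear over a finite field, then $W^m=\sum_{j\in S}\varphi_j(Y_j)$
for linear maps $\varphi_j$ into the file space, and so $\lambda\leq1$.

A {\it protocol} starts, for each request $\theta\in[M]$, from a state
$\sigma^\theta$ on $R\,Q_1\cdots Q_N$ that is independent of $(W,Y)$. Here $R$ is the
memory of the user, and $Q_i$ consists of the query and the share of entanglement
of server $i$. Privacy means that the reduced state of $\sigma^\theta$ on $Q_V$ does
not depend on $\theta$ whenever $|V|\leq T$.
With {\it classical queries}, $R$ and the queries are classical and the servers
share a fixed entangled state. With {\it quantum queries}, $\sigma^\theta$ is
otherwise arbitrary. Server $i$ applies a channel from $Q_i$ to an answer system
$A_i$, chosen according to $Y_i$. We put
\[
d_i=\log\dim A_i,\qquad D=d_1+\dots+d_N,
\]
and the {\it rate} is $L/D$.

A set $\cU$ of at most $E$ servers does not respond. A disjoint set $\cB$ of at most
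$B$ servers applies an arbitrary joint channel from $Q_\cB$ to $A_\cB$, which may
depend on $\theta$ and on all of $Y$. Knowing $\theta$ and $\cU$, the user measures
$R$ and the received systems and outputs $\widehat W$. The {\it error} of the
protocol is the supremum of $\Pr(\widehat W\neq W^\theta)$ over $\theta$ and over
all such faults. For given $M$, the {\it zero-error capacity} is the supremum of the
rates of protocols with error $0$, over all file sizes and admitted storage codes.
The {\it vanishing-error capacity} is the limit as $\varepsilon\to0$ of the
corresponding supremum for error at most $\varepsilon$. An empty supremum is $0$.

For the von Neumann entropy we use the chain rule, data processing and strong
subadditivity (e.g., see \cite{NC}), as well as
\begin{equation}\label{dimension}
|H(A|C)|\leq\log\dim A,\qquad I(Z;A|C)\leq2\log\dim A .
\end{equation}
Weak monotonicity states that $H(A|C)+H(A|C')\geq0$ for disjoint systems $A,C,C'$.
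Applying it to each value of a classical variable $G$ gives
\begin{equation}\label{weak}
H(A|CG)+H(A|C'G)\geq0 .
\end{equation}
The subscript $m$, as in $I_m$, refers to the final state for the request $m$ when
all servers are honest.

On a system with basis indexed by $\mathbb{Z}_q$, the {\it Weyl operators} are given
by $\sP(x,z)|y\rangle=e^{2\pi i zy/q}|y+x\rangle$. On several systems we take tensor
products. These operators span all operators, and averaging $\sP\rho\sP^\dagger$
over them replaces the systems concerned by the maximally mixed state.

For the constructions, let $q\geq2N$ be a prime and let
$\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N$ be distinct elements of $\F_q$.
Extend $\beta_j$ to all $j\geq1$ with period $N$. For $0\leq n\leq N$ put
\[
RS_n=\big\{(p(\alpha_1),\dots,p(\alpha_N))\ \big|\ p\in\F_q[x],\ \deg p<n\big\}.
\]
If $u_i=\prod_{j\neq i}(\alpha_i-\alpha_j)^{-1}$ and $*$ denotes the coordinatewise
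product, then (e.g., see \cite{Mac})
\begin{equation}\label{dual}
RS_n^\perp=u*RS_{N-n}.
\end{equation}

\section{Upper bounds and optimal protocols}\label{results}
In this section $\Psi(r)$ stands for $\Phi(r)$ if the queries are classical, and for
$2(N-s-r)^+$ if they are quantum.

Our first lemma says that the answers of any $s$ servers carry almost no information
about the requested file, although privacy is assumed only against $T$ of them.
For $T=1$ and separately encoded files, a statement of this kind underlies the
converse in \cite{Allaix}.

\begin{lem}\label{leak}
Let $U\subseteq[N]$ with $k\leq|U|\leq s$, and let $\mu$ be a positive integer.
For every protocol on a storage code of read cost $\lambda$,
\[
\frac1M\sum_{m=1}^M I_m(W^m;A_UR)\leq\eta,\qquad\text{where}\quad
\eta=\frac{k\lambda\mu L}{M}+\frac{2kD}{\mu}.
\]
If $K=1$, the left-hand side is also at most $2D/M$.
\end{lem}

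\begin{proof}
Let $J\subseteq U$ have size $k-1$ and put $V=U\setminus J$, so that $|V|\leq T$.
Purify all the states $\sigma^m$ with one auxiliary space. Let $O$ be the complement
of $Q_V$ in the purification; it contains $R$ and $Q_J$. By privacy, the $M$
purifications have the same reduced state on $Q_V$, so they differ by unitaries on $O$.

Let $\tau^m$ be the state of $Y,A_V,O$ obtained from the $m$th purification when only
the servers in $V$ have acted. The states $\tau^m$ again differ by unitaries on $O$,
and these do not depend on $Y$. Put $\tau=\tau^1$.
Given $Y_J$, the system $A_UR$ is produced from $A_VO$ by applying the channels of the
servers in $J$ and discarding the rest of $O$. Therefore, for all functions $Z,G$ of
$Y$ and all $m$,
\begin{equation}\label{transfer}
I_m(Z;A_UR\,|\,Y_JG)\leq I(Z;A_VO\,|\,Y_JG)_\tau .
\end{equation}
The reduced state of $\tau$ on $O$ is independent of $Y$. Hence (\ref{dimension}) gives
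\begin{equation}\label{budget}
I(Z;A_VO\,|\,Y_J)_\tau=I(Z;A_V\,|\,OY_J)_\tau\leq2D .
\end{equation}

Now fix a $k$-set $S\subseteq U$. Let $Z^m=(Z_j^m)_{j\in S}$ be as in the definition
of the read cost. Take any sequence $m_1,\dots,m_\mu$ in $[M]$ and put
$G_t=(Z^{m_1},\dots,Z^{m_{t-1}})$. As $Z^{m_t}$ determines $W^{m_t}$,
\begin{equation}\label{split}
I_{m_t}(W^{m_t};A_UR)\leq I(W^{m_t};G_t)+I_{m_t}(Z^{m_t};A_UR\,|\,G_t).
\end{equation}
The variables $Y_j$ $(j\in S)$ are independent, and $G_t$ is a list of functions of
single $Y_j$. So they remain independent given $G_t$.
Expand the last term of (\ref{split}) by the chain rule over $j\in S$.
With $J_j=S\setminus\{j\}$, the $j$th summand is at most
\[
I_{m_t}(Z_j^{m_t};A_UR\,Y_{J_j}\,|\,G_t)
=I_{m_t}(Z_j^{m_t};A_UR\,|\,Y_{J_j}G_t).
\]
Apply (\ref{transfer}) with $J=J_j$. Given $Y_{J_j}$, conditioning on $G_t$ is the
same as conditioning on $Z_j^{m_1},\dots,Z_j^{m_{t-1}}$, and the state $\tau$ does not
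depend on $t$. The sum of the resulting bounds over $t$ is thus
$I(Z_j^{m_1}\cdots Z_j^{m_\mu};A_VO\,|\,Y_{J_j})_\tau$, which is at most $2D$ by
(\ref{budget}). Summing over $j$, we get
\begin{equation}\label{sum}
\sum_{t=1}^\mu I_{m_t}(Z^{m_t};A_UR\,|\,G_t)\leq2kD .
\end{equation}

Since the files are independent,
$\sum_{m}I(W^m;G_t)\leq H(G_t)\leq k\lambda\mu L$.
Choose $m_1,\dots,m_\mu$ independently and uniformly at random. For fixed
$m_1,\dots,m_{t-1}$, the term $I(W^{m_t};G_t)$ then has mean at most $k\lambda\mu L/M$.
Averaging (\ref{split}) over $t$ and over the sequence, and using (\ref{sum}), proves
the first assertion.

If $K=1$, then $|J|=X$, and $W^m$ is independent of $(Y_J,W^1,\dots,W^{m-1})$. Hence
\[
I_m(W^m;A_UR)\leq I_m(W^m;A_UR\,|\,Y_JW^1\cdots W^{m-1}).
\]
By (\ref{transfer}), the chain rule and (\ref{budget}), these terms add up to at most $2D$.
\end{proof}

The next lemma converts Byzantine servers into missing ones. Its second part follows
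the argument of Knill and Laflamme \cite{KL}; see \cite{BU2,SZ} for classical PIR.

\begin{lem}\label{decode}
Consider a protocol with error at most $\varepsilon\leq1/2$. Let $r=E+B$, or let
$r=E+2B$ and $\varepsilon=0$. Then for all $m$ and all $C\subseteq[N]$ of size $(N-r)^+$,
\[
I_m(W^m;A_CR)\geq\big(1-\varepsilon-h_2(\varepsilon)\big)L .
\]
\end{lem}

\begin{proof}
Suppose first that $r=E+B$. Split the complement of $C$ into $\cU$ and $\cB$, and let
$\cB$ send a fixed state. Then $\widehat W$ is obtained from $A_CR$ alone. The claim
follows from Fano's inequality and $L\geq1$.

Suppose that $r=E+2B$ and $\varepsilon=0$. Split the complement of $C$ into
$\cU,\cB_1,\cB_2$, of sizes at most $E,B,B$. Let $\rho_w$ be the honest state on
$A_{[N]\setminus\cU}R$ given $W^m=w$. The servers in $\cB_i$ may answer honestly and
then apply any Weyl operator $\sP_i$ on $A_{\cB_i}$. The user's measurement is the same
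in all these cases and never errs. So for $w\neq w'$ the states
$\sP_1\rho_w\sP_1^\dagger$ and $\sP_2\rho_{w'}\sP_2^\dagger$ have orthogonal supports.
It follows that $\tr(\rho_{w'}\sP\rho_w\sP^\dagger)=0$ for every Weyl operator $\sP$ on
$A_{\cB_1\cup\cB_2}$. Averaging over $\sP$ shows that the reduced states of $\rho_w$
and $\rho_{w'}$ on $A_CR$ are orthogonal. Thus $I_m(W^m;A_CR)=L$.
\end{proof}

We can now bound the rate. Entropies are averaged over the order of the servers, as
in the entropic proofs of quantum Singleton bounds \cite{GHW}.

\begin{Theorem}\label{upper}
Let $\varepsilon$ and $r$ be as in Lemma \ref{decode}, and let the storage code have
read cost $\lambda$. Then for every positive integer $\mu$,
\[
\Big(1-\varepsilon-h_2(\varepsilon)-\frac{k\lambda\mu}{M}\Big)\frac LD
\leq\frac{\Psi(r)}N+\frac{2k}{\mu}.
\]
If $K=1$, then also $(1-\varepsilon-h_2(\varepsilon))L/D\leq\Psi(r)/N+2/M$.
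\end{Theorem}

\begin{proof}
Put $\gamma=1-\varepsilon-h_2(\varepsilon)$ and $d=D/N$. Let $\eta$ be either of the
bounds in Lemma \ref{leak}. We have to show that $\gamma L\leq\eta+\Psi(r)d$.

If $N-r\leq s$, any set of size $(N-r)^+$ lies in a set $U$ of size
$\min\{s,N\}\geq k$. The two lemmas then give $\gamma L\leq\eta$.

Assume that $N-r>s$. Let $m\in[M]$ and a permutation $\pi$ of $[N]$ be uniformly
random, and put $C_j=\{\pi(1),\dots,\pi(j)\}$. Define
\begin{gather*}
f_j=\mathbb{E}\,I_m(W^m;A_{C_j}R),\\
g_j=\mathbb{E}\,H_m(A_{\pi(j+1)}\,|\,A_{C_j}R),\qquad
g'_j=\mathbb{E}\,H_m(A_{\pi(j+1)}\,|\,A_{C_j}RW^m).
\end{gather*}
We have $f_{j+1}-f_j=g_j-g'_j$, and $g_j\leq d$ by (\ref{dimension}).
The lemmas give $f_s\leq\eta$ and $f_{N-r}\geq\gamma L$. Consequently,
\begin{equation}\label{telescoping}
\gamma L\leq\eta+(N-s-r)d-\Sigma,\qquad\text{where}\quad
\Sigma=\sum_{j=s}^{N-r-1}g'_j .
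\end{equation}
Also $g'_j\geq-d$ by (\ref{dimension}), so $\Sigma\geq-(N-s-r)d$. This finishes the
proof for quantum queries, and for classical queries when $s\geq N/2$.

It remains to treat classical queries with $s<N/2$, where we need
$\Sigma\geq-(s-r)^+d$. Strong subadditivity and symmetry give
$g'_0\geq g'_1\geq\dots\geq g'_{N-1}$. Since $R$ and $W^m$ are classical, we may apply
(\ref{weak}) to $A_{\pi(j+1)}$, the $j$ answers before it and the $N-1-j$ answers after
it. This yields $g'_j+g'_{N-1-j}\geq0$, and hence
\begin{equation}\label{middle}
g'_s+g'_{s+1}+\dots+g'_{N-s-1}\geq0 .
\end{equation}
There are two cases.

Case 1: $r\leq s$. Then $\Sigma$ consists of the sum (\ref{middle}) and $s-r$ further
terms, each at least $-d$.

Case 2: $r>s$. Then $\Sigma$ is an initial part of the sum (\ref{middle}). The terms
of that sum are non-increasing, so $\Sigma\geq0$.

In both cases (\ref{telescoping}) gives $\gamma L\leq\eta+\Phi(r)d$.
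\end{proof}

With too few servers, a small error is impossible at any rate.

\begin{Theorem}\label{threshold}
If $N<k+E+2B$, then the error of every protocol is at least a positive constant that
depends only on $K$.
\end{Theorem}

\begin{proof}
Partition $[N]$ into a set $J$ of size $k-1$ and sets $\cU,\cB_1,\cB_2$ of sizes at
most $E,B,B$. Any $X$ servers in $J$ know nothing about $W$, and the other $K-1$ hold
entropy at most $(K-1)ML/K$. Hence $H(W|Y_J)\geq ML/K$, and $H(W^m|Y_J)\geq L/K$ for
some $m$.

Let $(\widetilde W,\widetilde Y)$ be a conditionally independent copy of $(W,Y)$ given
$Y_J$. Run the protocol for the request $m$ with $\cU$ silent, with $J\cup\cB_1$ acting
honestly on $Y$, and with $\cB_2$ acting honestly on $\widetilde Y$.
This is an attack by $\cB_2$ on the storage $Y$. It is equally an attack by $\cB_1$ on
the storage $\widetilde Y$. If the error is $\varepsilon$, it follows that
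$p=\Pr(W^m\neq\widetilde W^m)\leq2\varepsilon$. By Fano's inequality,
\[
L/K\leq H(W^m|Y_J)\leq H(W^m|\widetilde W^m)\leq pL+h_2(p).
\]
So $p+h_2(p)\geq1/K$, which bounds $p$ away from $0$.
\end{proof}

We pass to the constructions. They rest on cross subspace alignment \cite{JSJ,JJ},
which we use in the following form.

Each file is a vector $w\in\F_q^\nu$, where $K$ divides $\nu$. Cut it into blocks
of $K$ consecutive positions. For each block $\Gamma$ choose, independently and
uniformly, a polynomial $f_\Gamma$ of degree less than $k$ with $f_\Gamma(\beta_j)=w_j$
for $j\in\Gamma$. Server $i$ stores all the values $f_\Gamma(\alpha_i)$.
A polynomial of degree less than $k$ takes arbitrary values at $k$ distinct points and
is determined by them. So this is a storage code, and it encodes the files separately.

Let $1\leq t\leq N$ and $c\in\F_q^\nu$. A {\it query of level $t$ with coefficients $c$}
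is made as follows. For each block $\Gamma$ of each file, the user picks an independent
uniform polynomial $z_\Gamma$ of degree less than $t$. The user sets
\[
g_\Gamma(x)=z_\Gamma(x)+\sum_{j\in\Gamma}\frac{c_j}{x-\beta_j}
\]
for the blocks of the requested file, and $g_\Gamma=z_\Gamma$ for all other blocks.
Server $i$ receives the values $g_\Gamma(\alpha_i)$ and computes
$a_i=\sum_\Gamma f_\Gamma(\alpha_i)g_\Gamma(\alpha_i)$.

\begin{lem}\label{query}
The values received by any $t$ servers are uniform and independent of $(\theta,c)$.
Let $w$ be the requested file, and let $\Lambda\subseteq\{\beta_1,\dots,\beta_N\}$ be a
set of size $\ell$ that contains $\beta_j$ whenever $c_j\neq0$. Suppose that
$n\geq k+t-1$ and $n+\ell\leq N$. Then the coset $a+RS_n$ lies in an $[N,n+\ell]$ MDS
code depending only on $n$ and $\Lambda$. Moreover, the numbers
\[
v_\beta=\sum_{j:\,\beta_j=\beta}c_jw_j\qquad(\beta\in\Lambda)
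\]
are fixed linear functions of any $n+\ell$ given coordinates of any vector in this coset.
\end{lem}

\begin{proof}
The values of $z_\Gamma$ at $t$ points are uniform, which gives the first claim.
For a block of the requested file and $j\in\Gamma$, the difference
$f_\Gamma(x)/(x-\beta_j)-w_j/(x-\beta_j)$ is a polynomial of degree at most $k-2$.
Also $\deg(f_\Gamma z_\Gamma)\leq k+t-2$. Hence every vector in $a+RS_n$ is the
evaluation at $\alpha_1,\dots,\alpha_N$ of a function
\[
p(x)+\sum_{\beta\in\Lambda}\frac{v_\beta}{x-\beta},\qquad\deg p<n .
\]
Multiplying a function of this shape by $\prod_{\beta\in\Lambda}(x-\beta)$ gives a
polynomial of degree less than $n+\ell$. So these functions form an MDS code of
dimension $n+\ell$, and any $n+\ell$ values determine $p$ and the $v_\beta$ linearly.
\end{proof}

For classical queries the next theorem is due to Lu and Jafar \cite{LJ}, and the proof
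below is a version of their CSS construction. We give it because Theorem
\ref{vanishing} uses its details. For quantum queries it combines \cite{JJ} with dense
coding \cite{BW}.

\begin{Theorem}\label{zero}
If $N>s+E+2B$, then for every $M$ there is a zero-error protocol of rate $\Psi(E+2B)/N$.
\end{Theorem}

\begin{proof}
Put $r=E+2B$ and $n_1=s$. Put $n_2=\max\{s,N-s\}$ for classical queries and $n_2=s$ for
quantum queries. With $\ell_i=(N-n_i-r)^+$ we have $\ell_1+\ell_2=\Psi(r)$.
Let $\nu$ be a multiple of $K\Psi(r)$.

The protocol consists of $\nu/\Psi(r)$ parallel instances, each responsible for
$\Psi(r)$ consecutive positions of the file. In one instance the user makes two queries
of level $T$. Their coefficient vectors are the indicators of the first $\ell_1$ and of
the last $\ell_2$ of these positions. The servers compute the corresponding vectors
$a,b\in\F_q^N$. Each server then sends one system of dimension $q$, so the rate is
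$\Psi(r)/N$. Privacy follows from Lemma \ref{query}.

With classical queries, the servers share the state
$|\Omega\rangle=q^{-s/2}\sum_{y\in RS_s}|y\rangle$, and server $i$ applies
$\sP(a_i,u_ib_i)$ to its part. Up to a phase, $\sP(x,z)|\Omega\rangle$ depends only on
the cosets $x+RS_s$ and $z+RS_s^\perp$. The $q^N$ states so obtained form an orthonormal
basis. The user replaces the missing systems by $|0\rangle$ and measures in this basis.

Once the queries and the storage are fixed, the faults amount to honest behavior
followed by a channel on the systems of $\cU\cup\cB$, possibly acting across instances.
Its Kraus operators are linear combinations of Weyl operators supported there.
By (\ref{dual}) and $RS_{N-s}\subseteq RS_{n_2}$, every possible outcome therefore
reveals cosets
\begin{equation}\label{cosets}
a+e+RS_{n_1},\qquad b+e'+RS_{n_2},
\end{equation}
where $e$ and $e'$ are supported on $\cU\cup\cB$.

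With quantum queries, the user also sends each server one half of a maximally entangled
pair, which does not affect privacy. Server $i$ applies $\sP(a_i,b_i)$ and returns it.
A Bell measurement gives $(a_i,b_i)$ for every honest server, so the user again knows
cosets of the form (\ref{cosets}).

If $\ell_i>0$, the MDS code in Lemma \ref{query} has dimension $n_i+\ell_i=N-r$ and
minimum distance $E+2B+1$. The user takes any representative of the $i$th coset and
corrects $E$ erasures and $B$ errors. Since $\ell_i\leq N$ consecutive positions have
distinct $\beta_j$, the numbers $v_\beta$ are the required symbols of the file.
\end{proof}

Our last theorem halves the price of a Byzantine server. The user forms a short list of
candidates and tests them with a secret linear check. Listing and hashing were used for
classical replicated storage by Wang, Sun and Skoglund \cite{WSS}, and hidden checks
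appear in PIR with result verification \cite{Kruglik}.

\begin{Theorem}\label{vanishing}
Suppose that $N>s+E+B$ and $N\geq k+E+2B$. Then for every $M$ and every $\varepsilon>0$
there are protocols with error at most $\varepsilon$ and rate arbitrarily close to
$\Psi(E+B)/N$.
\end{Theorem}

\begin{proof}
Run the protocol of Theorem \ref{zero} with $r=E+B$, up to the point where the user knows
the cosets (\ref{cosets}). For every set $C$ of $N-r$ responsive servers, apply the linear
functions of Lemma \ref{query} to the coordinates in $C$, in all instances. This gives a
candidate $w_C\in\F_q^\nu$. At least one such $C$ avoids $\cB$, and then $w_C$ is the
requested file $w$.

In parallel the user performs the following check. Put $t=\max\{T,B\}$; the hypotheses say
that $k+t\leq N-r$. The user picks $\xi\in\F_q^\nu$ uniformly. For each of the $N$ values
$\beta$, the user makes a query of level $t$ with $c_j=\xi_j$ if $\beta_j=\beta$ and $c_j=0$
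otherwise. The answers are sent and measured as basis states. Apply Lemma \ref{query} with
$n=k+t-1$ and $\ell=1$ to $k+t$ fixed members of $C$, and add the results over $\beta$.
The user obtains
\[
v_C=\xi\cdot w+\delta_C ,
\]
where $\delta_C$ is a fixed linear function of the differences between the received and the
honest check answers of $C\cap\cB$. The candidate passes if $v_C=\xi\cdot w_C$, that is, if
\begin{equation}\label{test}
\xi\cdot(w_C-w)=\delta_C .
\end{equation}
The check is made $\kappa$ times with independent randomness. The user outputs a candidate
that passes every time. A set $C$ avoiding $\cB$ provides one.

Since $|\cB|\leq t$, the $\kappa$ vectors $\xi$ are independent of the storage, the queries
of the main protocol and the check queries sent to $\cB$, taken together. These data
determine the honest check answers of $\cB$. They also determine the joint distribution of
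the cosets (\ref{cosets}) and the check answers actually received from $\cB$. Hence the
vectors $\xi$ are jointly independent of $w$, of $w_C$ and of the $\kappa$ values $\delta_C$.
Given that $w_C\neq w$, equation (\ref{test}) therefore holds in all checks with probability
$q^{-\kappa}$. The error is at most $2^Nq^{-\kappa}$, which is at most $\varepsilon$ for
large $\kappa$.

Privacy is preserved because $t\geq T$. The checks cost $\kappa N^2$ systems of dimension $q$,
regardless of $\nu$. So the rate tends to $\Psi(E+B)/N$ as $\nu\to\infty$.
\end{proof}

Theorem \ref{main} now follows. Theorems \ref{zero} and \ref{vanishing} give the lower bounds
for every $M$, there being nothing to prove when the claimed value is $0$. For the upper
bounds, use Theorem \ref{threshold} when $N<k+E+2B$. Otherwise take $\mu=\lceil\sqrt M\,\rceil$
in Theorem \ref{upper} and let $\varepsilon\to0$. This shows that the capacity exceeds its limit
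by $O(M^{-1/2})$ at most. If we only know that $\lambda\leq\lambda(M)=o(M)$, the choice
$\mu=\lceil\sqrt{M/\lambda(M)}\,\rceil$ gives the same limit. For $K=1$, the second bound in
Theorem \ref{upper} applies to every storage code.

\end{document}
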